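\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\Mt}{\mathcal{M}}
\begin{document}

\title{A one dimensional hard-point gas engine approaching Carnot efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study, in linear response, a closed thermoelectric engine made of two channels of elastically colliding point particles. We prove that if the channels lie at the same potential, the figure of merit $YT$ is bounded independently of their lengths. For the engine of Wang, Casati, Prosen and Lai this limits the efficiency to $6.4\%$ of the Carnot value. We then prove that a fixed potential offset between the channels, together with a dilute heavy species, makes $YT$ arbitrarily large while the maximum power stays bounded away from zero. The dynamics inside the channels is deterministic, and no ergodic or hydrodynamic hypothesis is used.
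\end{abstract}
\maketitle

Simple mechanical models have suggested several ways to improve the conversion of heat into work \cite{rev}. For independent particles the limits are well understood. Energy filters can bring the efficiency to the Carnot value \cite{filter}, also in a closed circuit \cite{horvat}, but the distance from that value is then at least of the order of the square root of the power \cite{whitney,luo}.

Interactions are expected to do better. Simulations of the diatomic hard-point gas show a figure of merit $ZT$ that grows with the length \cite{cwp}. This was explained by momentum conservation, assuming that there is no other relevant conserved quantity \cite{bcw}, and the same gas was found numerically to beat the bound for independent particles \cite{luo}.

Yet a closed engine built from this gas by Wang, Casati, Prosen and Lai \cite{wcpl} performed poorly. They showed that its efficiency depends on a two-channel figure of merit $YT$, which remained small in their simulations. A later closed engine, with particles that can cross each other, gave higher numerical efficiencies and was conjectured to reach the Carnot limit \cite{bcmw}. To our knowledge, no divergence of $YT$ at nonvanishing maximum power has been proved for any of these gases.

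Here we prove two results. First, momentum conservation itself forces the engine of Ref.~\cite{wcpl} to be inefficient at all lengths. Second, with the same collision rule and the same kind of baths, $YT$ can be made arbitrarily large without losing the power. It suffices to raise one channel by a fixed potential step and to make one species rare and heavy. The heavy particles act as adiabatic pistons \cite{piston}, transmitting pressure but almost no heat.

The engine consists of two large baths joined by channels A and B. We set $k_B=T_R=1$ and $\delta=1-T_R/T_L=\eta_{\rm Carnot}$. A channel contains point particles of finitely many species, which collide elastically and are absorbed at its ends. In equilibrium each end emits particles of mass $m$ at Poisson times, with rate $\gamma_m=\rho_m/\sqrt{2\pi m}$ and with kinetic energy $E$ distributed as $e^{-E}$. The densities $\rho_m$ in the two channels are proportional. We write
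\begin{equation}
\langle\phi\rangle=\sum_m\gamma_m\int_0^\infty\phi(m,E)e^{-E}dE ,
\end{equation}
and set $p=\sqrt{2mE}$ and $h=E-3/2$. Note that $\langle hp\rangle=0$.

Channel A lies at a potential $W\ge0$ above the baths and channel B. The load is an extra step $U$ at the left end of A. A particle current $J$ through A thus delivers the power $P=UJ$, with efficiency $\eta=P/J_Q$, where $J_Q$ is the heat current from the left bath. The chemical potentials of that bath adjust so that it has no net loss of any species.

We define the currents as in Kubo's formula: we start in equilibrium, expand to first order in the forces, and let the time tend to infinity at fixed length. This gives
\begin{equation}\label{ons}
J=\Lambda_{12}\delta-\Lambda_{11}U,\qquad J_Q=\Lambda_{22}\delta-\Lambda_{12}U .
\end{equation}
With $YT=\Lambda_{12}^2/\det\Lambda$, the best load yields \cite{wcpl,rev}
\begin{equation}\label{eta}
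\frac{\eta_{\max}}{\eta_{\rm Carnot}}=\frac{\sqrt{1+YT}-1}{\sqrt{1+YT}+1}.
\end{equation}

{\it Theorem 1}: If $W=0$, then for all lengths and all density ratios of the two channels
\begin{equation}\label{ceiling}
YT\le\frac{4}{\pi\chi}-1,\qquad \frac1\chi=\overline{m^{1/2}}\;\overline{m^{-1/2}},
\end{equation}
where the bar averages over species with weights proportional to $\rho_m$.

For equal densities of the masses $1$ and $0.618$, as in Ref.~\cite{wcpl}, this gives $YT<0.292$ and $\eta_{\max}<0.064\,\eta_{\rm Carnot}$.

For the second result put $\epsilon=1/100$ and $\gamma=1/\sqrt{2\pi}$. Channel B contains light particles of mass $1$ and density $1$, and heavy particles of integer mass $M$ and density $\epsilon/\sqrt M$. Their emission rates are $\gamma$ and $\gamma\epsilon/M$. Its length is
\begin{equation}
L=n\sqrt M/\epsilon ,
\end{equation}
so it holds $n$ heavy particles on average. In channel A the step lowers both densities by the factor $e^{-W}$, and we choose the length $e^WL$.

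{\it Theorem 2}: There is an absolute constant $C$ such that, for all $W>0$, $n\ge1$ and $M\ge e^{Cn^2}$,
\begin{equation}\label{main}
YT\ge\frac{0.3\,W^2e^{n}}{4\cosh^2(W/2)},\qquad
P_{\max}\ge\frac{0.19\,\gamma W^2\delta^2}{1+e^W}.
\end{equation}
In particular, $\eta_{\max}/\eta_{\rm Carnot}\to1$ as $n\to\infty$ at fixed $W$, and the maximum power does not vanish.

{\it Remarks}: Both changes are needed. Without the step Theorem 1 applies, and without the heavy particles $YT=W^2/[4\cosh^2(W/2)]<0.44$. For the load $U=\lambda W\delta$ with $0<\lambda<1$, Eq.~(\ref{diag}) below gives
\begin{equation}
\frac{P}{P_{\max}}=4\lambda(1-\lambda),\quad
\frac{\eta}{\eta_{\rm Carnot}}=\frac{\lambda(1-\lambda)}{1-\lambda+1/YT}\to\lambda .
\end{equation}
In the limit, the distance from Carnot efficiency is therefore linear in the power. This is the trade-off proposed for an open channel in Ref.~\cite{luo}. Our mass ratio grows with the length, and the constant $C$ is far too large to be of practical use. We do not treat the thermodynamic limit at fixed masses, the specific model of Ref.~\cite{bcmw}, or nonlinear response.

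We now derive these results, starting from one channel in equilibrium. Its dynamics is defined almost surely, since finitely many hard points collide finitely often \cite{galperin} and multiple collisions have probability zero. Take a Poisson initial state with Maxwellian velocities. The map from the initial state and the entries during $[0,t]$ to the final state and the exits preserves phase volume. It also preserves the masses and the total energy, which fix the statistical weight. The process is therefore stationary and invariant under time reversal. In particular, {\em the exits are Poisson processes with the same law as the entries, and are independent of the final state}.

Let $I_L(\phi)$ and $O_L(\phi)$ be the sums of $\phi$ over entries and exits at the left end during $[0,t]$, each with its mean $t\langle\phi\rangle$ subtracted. Define $I_R$ and $O_R$ likewise, and put
\[
X_t=I_L-O_L,\quad I=I_L-I_R,\quad O=O_L-O_R .
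\]
We write $\E$ for the equilibrium average and $\|Y\|_k=(\E|Y|^k)^{1/k}$. Multiplying the left emission rate by $e^{\phi}$ changes the mean of $X_t(\phi')$, to first order, by $\E[X_t(\phi')I_L(\phi)]$. Time reversal exchanges $I_L$ and $O_L$, so the induced current of $\phi'$ is
\begin{equation}\label{kubo}
\G(\phi',\phi)=\lim_{t\to\infty}\frac{\E[X_t(\phi')X_t(\phi)]}{2t},
\end{equation}
an open-system Green--Kubo formula (compare \cite{kdn}). We abbreviate $\G(\phi,\phi)$ to $\G(\phi)$. For the gas of Theorem 2 we prove below that the limit exists. Theorem 1 holds for every limit point.

In the engine the perturbations are
\[
\phi_A=a(m)+\delta h+\delta W-U,\qquad \phi_B=a(m)+\delta h,
\]
where $a$ accounts for the chemical potentials. The balance of each species says precisely that $a$ attains the minimum in
\begin{equation}\label{sigma}
\Sigma(\delta,U)=\min_a\,[\G_A(\phi_A)+\G_B(\phi_B)].
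\end{equation}
The currents are $J=\G_A(1,\phi_A)=-\frac12\partial_U\Sigma$ and $J_Q=\G_A(h+W,\phi_A)+\G_B(h,\phi_B)=\frac12\partial_\delta\Sigma$. Hence $\Sigma=\Lambda_{11}U^2-2\Lambda_{12}U\delta+\Lambda_{22}\delta^2$. Placing the load in B, as in Ref.~\cite{wcpl}, changes nothing, because conserved fluxes agree at the two ends of a channel and constants can be absorbed in $a$.

Conservation laws bound $\G$ by an argument of Mazur's type \cite{mazur}. Let $\Pm_t$ be the total momentum and $N_t$ the particle number in the channel. Momentum balance reads
\begin{equation}\label{mom}
Z\equiv\Pm_0+I(p)=\Pm_t-O(p).
\end{equation}
The first form of $Z$ gives $\E[I_L(\phi)Z]=t\langle\phi p\rangle$, and the second gives $\E[O_L(\phi)Z]=-t\langle\phi p\rangle$. Since $\E Z^2=2t\langle p^2\rangle+{\rm const}$, the Schwarz inequality yields
\begin{equation}\label{lower}
\G(\phi)\ge\langle\phi p\rangle^2/\langle p^2\rangle .
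\end{equation}
Similarly, $N_0+I_L(1)+I_R(1)=N_t+O_L(1)+O_R(1)$ has variance $2t\langle1\rangle+{\rm const}$, and covariance $t\langle1\rangle$ with both $I_L(1)$ and $O_L(1)$. Thus $\|I_L(1)+O_L(1)\|_2^2\ge2t\langle1\rangle-{\rm const}$, and the parallelogram identity gives
\begin{equation}\label{upper}
\G(1)\le\langle1\rangle .
\end{equation}

For each channel let $g=\langle p\rangle^2/\langle p^2\rangle=(\pi\chi/4)\langle1\rangle$, and put $g_*=g_Ag_B/(g_A+g_B)$. The number $a_0=\langle ap\rangle/\langle p\rangle$ is the same in both channels. For $W=0$, Eq.~(\ref{lower}) and $\langle hp\rangle=0$ imply
\[
\Sigma\ge\min_{a_0}\,[g_A(a_0-U)^2+g_Ba_0^2]=g_*U^2 .
\]
Therefore $\Lambda_{12}^2\le(\Lambda_{11}-g_*)\Lambda_{22}$, and $YT\le\Lambda_{11}/g_*-1$. Restricting Eq.~(\ref{sigma}) to constant $a$ and using Eq.~(\ref{upper}) gives $\Lambda_{11}\le4g_*/(\pi\chi)$. This proves Theorem 1.

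In Theorem 2, rescaling space and time maps channel A onto channel B, so $\G_A=e^{-W}\G_B$. From now on $\G=\G_B$. Completing the square in Eq.~(\ref{sigma}) gives
\begin{equation}\label{diag}
\Sigma=\frac{\G(1)}{1+e^W}(\delta W-U)^2+(1+e^{-W})\kappa\delta^2,
\end{equation}
with $\kappa=\min_a\G(h+a)\le\G(h)$. Hence
\[
YT=\frac{W^2\G(1)}{4\kappa\cosh^2(W/2)},\qquad
P_{\max}=\frac{\G(1)W^2\delta^2}{4(1+e^W)} .
\]
By Eq.~(\ref{lower}), $\G(1)\ge\pi\gamma/[4(1+\epsilon)]>0.77\gamma$. Theorem 2 thus follows from the estimate
\begin{equation}\label{leak}
\G(h)\le\tfrac52\gamma e^{-n}+C_nM^{-1/28},
\end{equation}
which we prove in the rest of the paper. Below, $C$ denotes absolute constants and $C_n$ constants not exceeding $e^{Cn^2}$; both may change from line to line. The hypothesis on $M$ makes $1/M$ and $L/M$ as small as we need.

{\it Heat balance}: Call the leftmost heavy particle the piston, with position $\xi$ and velocity $V$. Let $\Pi$ be the total momentum on its left. For a state $z$ of the channel define
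\begin{equation}
\Psi(z)=\xi+\sum_{x_i<\xi}h_i-V\Pi .
\end{equation}
Let $\theta$ be the indicator that no heavy particle is present, so that $\E\theta=e^{-n}$. If $\theta=1$ we set $\Psi=V=0$. Given $\xi$, the light particles on the left are Poisson distributed and $\sum h_i$ has mean $-\xi$. Therefore $\|\Psi\|_8\le C\sqrt L$.

Between events $\dot\Psi=V$, and collisions not involving the piston leave $\Psi$ unchanged. For a collision of the piston, let a bar denote the mean of the values before and after. The energy on its left changes by $\bar V\Delta\Pi$, while $\Delta(V\Pi)=\bar V\Delta\Pi+\bar\Pi\Delta V$. Hence $\Delta\Psi=-\bar\Pi\Delta V$.

For a particle $y$ at an end of the channel, let $z$ be the state of the other particles and put
\[
\psi(z,y)=h(y)\,1_{\{y\ \text{at the left end}\}}+\Psi(z)-\Psi(z+y).
\]
If $v$ is the signed velocity of $y$, then
\begin{equation}\label{psi}
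\psi=\begin{cases}
Vv+\theta h&\text{light, left},\\
0&\text{light, right},\\
h+\Psi&\text{heavy, left},\\
\theta\,(v\Pm-L-\sum_ih_i)&\text{heavy, right}.
\end{cases}
\end{equation}
Adding all the changes of $\Psi$ during $[0,t]$ gives
\[
X_t(h)=\sum_{\rm in}\psi-\sum_{\rm out}\psi+\Psi_t-\Psi_0-\int_0^t V\,dt'+\sum\bar\Pi\Delta V .
\]

We use a forward--backward martingale decomposition, in the manner of Lyons and Zheng \cite{lz}. Let $b(z)$ be the integral of $\psi(z,\cdot)$ against the emission rates, and let $z^*$ be $z$ with reversed velocities. Then $\Mt^+_t=\sum_{\rm in}\psi-\int_0^t b(z)dt'$ is a martingale. Since $\psi$ is even under reversal of all velocities, $\Mt^-_t=\sum_{\rm out}\psi-\int_0^t b(z^*)dt'$ has the same distribution. Equation (\ref{psi}) gives $b(z)-b(z^*)=V-\epsilon M^{-3/2}\theta\Pm$. The integral of $V$ cancels, leaving
\begin{align}
X_t(h)&=\Mt_t^+-\Mt_t^-+\Psi_t-\Psi_0+R_t,\label{dec}\\
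R_t&=\sum\bar\Pi\Delta V-\epsilon M^{-3/2}\int_0^t\theta\Pm\,dt' .
\end{align}
In particular $\E R_t=0$. The variance of $\Mt^\pm_t$ is $\Gamma t$, where $\Gamma$ is the mean integral of $\psi^2$ against the emission rates. By Eq.~(\ref{psi}),
\begin{equation}\label{Gamma}
\Gamma\le\tfrac54\gamma e^{-n}+CL/M .
\end{equation}

We next bound the remainder over a time $M$. The piston meets particles of mass $m$ and Maxwellian velocity $w$ at rate at most $\rho_m|w-V|$. In such a collision $|\Delta V|\le2m|w-V|/M$ and $|\bar\Pi|\le|\Pi|+|w|+|V|$. Here $\Pi$ excludes the colliding particle, is independent of $w$ and $V$, and has variance at most $L$. The mean rate of $\sum|\bar\Pi\Delta V|$ is thus at most $C\sqrt L/M$. Since also $\E|\theta\Pm|\le\sqrt L$, we get $\|R_M\|_1\le C\sqrt L\le C_nM^{1/4}$.

For a compensated Poisson sum with stationary predictable summand $\psi$, Kunita's inequality \cite{applebaum} bounds the eighth moment by
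\[
C\Big[t^4\,\E\Big(\int\psi^2\Big)^4+t\,\E\int\psi^8\Big],
\]
the integrals being against the emission rates. At $t=M$ this is at most $C_nM^4$ for $\Mt^\pm$, $I_L(h)$ and $O_L(h)$. Equation (\ref{dec}) then gives $\|R_M\|_8\le C_nM^{1/2}$, and by interpolation
\begin{equation}\label{R4}
\|R_M\|_4\le\|R_M\|_1^{1/7}\|R_M\|_8^{6/7}\le C_nM^{1/2-1/28}.
\end{equation}

To reach infinite times we must exclude long memory. Drive two copies of the channel with the same entries, starting from independent equilibrium states. Let $q(t)$ be the probability that they still differ at time $t$. We show below that
\begin{equation}\label{mix}
q(kM)\le C_nk^{-12/5},\qquad k\ge1 .
\end{equation}

Granting this, split $R_t$ into increments $R^{(k)}$ over the intervals $[kM,(k+1)M]$. Start an independent equilibrium copy at time $M$, driven by the same later entries. Its $k$th increment is independent of $R^{(0)}$, and equals $R^{(k)}$ except with probability at most $q((k-1)M)$. By H\"older's inequality,
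\[
|\E R^{(0)}R^{(k)}|\le2\|R_M\|_4^2\,q((k-1)M)^{1/2}.
\]
This is summable, so $\limsup_{t\to\infty}\|R_t\|_2^2/t\le C_nM^{-1/14}$. The same argument applied to $X_t$ shows that the limit (\ref{kubo}) exists. Finally, Eq.~(\ref{dec}) gives $\sqrt{2\G(h)}\le2\sqrt\Gamma+C_nM^{-1/28}$, which with Eq.~(\ref{Gamma}) proves Eq.~(\ref{leak}).

It remains to prove Eq.~(\ref{mix}). We construct patterns of entries that erase the memory, an idea familiar from the ergodic theory of a single massive particle in an ideal gas \cite{glr}. The first pattern expels the heavy particles. The second removes the slow light ones, which could otherwise stay for a very long time.

{\it Expelling the heavy particles}: Let $\beta=0.7$ and $t=sM/\gamma$, where $s$ exceeds a large absolute constant. Let $F_1$ be the event that no heavy particle enters during $[0,t]$ and that $I(1+\beta p)\ge s\sqrt M$. We claim that
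\begin{align}
&\Pr(F_1)\ge\tfrac12e^{-s/8},\label{F1}\\
&\Pr(F_1\text{ and }\theta_t=0)\le C_ne^{-4s/5}.\label{fail}
\end{align}

Over emitted light particles the mean of $(1\pm\beta p)^2$ is $1\pm\beta\sqrt{2\pi}+2\beta^2$. Call these numbers $c_+=3.734\ldots$ and $c_-=0.2253\ldots$. The light part of $I(1+\beta p)/\sqrt M$ has cumulant generating function $s[c_+x^2+o(1)]$. Here $o(1)$, with its first two derivatives in $x$, vanishes as $M\to\infty$ independently of $s$ and $n$.

Under the exponential tilt $x=0.14$, this variable has mean between $1.04s$ and $1.05s$ and variance at most $Cs$. It then lies in $[s,1.1s]$ with probability at least $1/2$. Undoing the tilt gives a probability at least $\frac12e^{(0.073-0.154)s}$. The absence of heavy entries is independent and has probability $e^{-2\epsilon s}$. This proves Eq.~(\ref{F1}).

On $F_1$, a heavy particle present at time $t$ has been present throughout. Nothing can pass it, so $I(1)-O(1)\le N_0+N_t$. Together with Eq.~(\ref{mom}) this gives
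\begin{equation}\label{forced}
s\sqrt M\le O(1-\beta p)+N_0+N_t+\beta(\Pm_t-\Pm_0).
\end{equation}
Thus a moderately rare fluctuation of the entries would force a much rarer one of the exits.

Indeed, the exits are Poisson, and $\int_0^\infty(\cosh1.4v-1)ve^{-v^2/2}dv<4.7$. Counting both species,
\[
\ln\E\,e^{2O(1-\beta p)/\sqrt M}\le s\,[4c_-+9.4\,\epsilon+o(1)]\le s .
\]
So $O(1-\beta p)\ge0.9s\sqrt M$ has probability at most $e^{-4s/5}$. In the Poisson state, $\E\,e^{40N/\sqrt M}$ and $\E\,e^{\pm40\beta\Pm/\sqrt M}$ are at most $e^{Cn}$. Hence each of the other four terms in Eq.~(\ref{forced}) reaches $s\sqrt M/40$ with probability at most $C_ne^{-s}$. This proves Eq.~(\ref{fail}).

{\it Removing the light particles}: Suppose now that the channel holds no heavy particle and at most $N_*$ light ones, in arbitrary states. Light particles exchange velocities, so we may let them pass through each other. A collision of a heavy particle with a light one of velocity $w$ gives
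\begin{equation}\label{coll}
V'=V+\frac{2(w-V)}{M+1},\qquad w'=V+V'-w .
\end{equation}
In two cases we give an event $F_2$, depending only on the entries, on which the final state does not depend on the initial one.

(a) {\em If $N_*=M/100$, there is such an event of duration $3M$ and probability at least $1/C_n$.} Put $u=DL/M<1$, with $D\ge10$ a large absolute constant. Require that no light particle slower than $10u$ enters. Require also that exactly one heavy particle enters, from the left, during $[M,2M]$, with speed in $[u,1.1u]$. Since $Mu^2=(Dn/\epsilon)^2$, this has probability at least $1/C_n$.

We impose two more conditions on the new light particles. First, the sum of their signed entry velocities over any time interval is at most $CL$ in modulus. Second, for each interval $[jL,(j+1)L]$, those whose free trajectories meet the channel during it have $\sum(1+|v|)\le CL$. Both hold with conditional probability at least $1/2$, with $C$ independent of $D$. This follows from Kolmogorov's maximal inequality and $L\ge\sqrt M$ for the first, and from an exponential Chebyshev bound $e^{-L}$ per interval for the second.

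When the heavy particle enters, all remaining old particles have speed at most $L/M\le0.1u$. As long as $0.8u\le V\le1.3u$, Eq.~(\ref{coll}) shows that no particle hits it twice, and it stays inside for a time at most $L/(0.8u)$. It therefore meets at most $CL/u$ new particles. Up to any given time their velocities sum to at most $CL$ in modulus, because this sum differs from a sum over entries only by particles in free flight. The total change of $V$ is thus at most
\[
\frac2M\Big(CL+1.3u\,\frac{CL}u+1.4u\,N_*\Big)\le\Big(\frac CD+0.03\Big)u .
\]
For large $D$ this is less than $0.1u$. By induction over the collisions, $V$ never leaves $[0.8u,1.3u]$.

The heavy particle therefore exits on the right before time $2.5M$, after all the old particles. Everything left behind has speed at least $7u$ and exits before time $3M$. The final state consists only of later entries, which have moved freely.

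(b) {\em If $N_*\ge M$, there is such an event of duration at most $CN_*$ and probability at least $e^{-C_0N_*}$, with $C_0$ absolute.} It consists of $\lceil N_*/M\rceil$ rounds, each made of four intervals of length $M$. In the first half of the second interval one heavy particle enters from the left. In the third interval $M$ light particles enter from the right. All have speeds in $[1,2]$, and nothing else enters. A round has probability at least $e^{-CM}$.

After the first interval all speeds are at most $L/M$. The heavy particle has nothing on its left, so $V$ only decreases and no particle hits it twice. Each collision with an old particle multiplies $V+L/M$ by at least $(M-1)/(M+1)$. Since $e^{-4}>0.018$, we have $V\ge0.01$ through the first $2M$ such collisions. Within a time $100L<M/2$, therefore, either the heavy particle crosses and leaves the channel empty, or it gives $2M$ old particles velocities above $0.01$. These exit during the round.

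Each particle entering from the right hits the heavy one within a time $L$, unless the latter has left. Such a collision multiplies $V+1$ by at most $(M-1)/(M+1)$. After $M$ of them $V\le3e^{-2}-1<-1/2$, so the heavy particle is gone by the end of the round. Each round thus either ends with an empty channel or lowers the particle number by at least $M$. The final state is empty.

{\it Loss of memory}: Given $s$, take $N_*=s/(8C_0)$ if this is at least $M$, and $N_*=M/100$ otherwise. In both cases $N_*\ge M/100$ and $N_*\ge s/(800C_0)$. As $L/M$ is small, the equilibrium particle number obeys
\[
\Pr(N>N_*)\le[e(L+n)/N_*]^{N_*}\le e^{-s}.
\]
The pattern $F_1$ followed by $F_2$ lasts at most $CsM$ and has probability $f\ge e^{-s/4}/C_n$.

Divide time into blocks of this duration, and let $q_j$ be the probability that the two copies differ after $j$ blocks. The pattern in a block is independent of the past. If it occurs, the copies coincide at the end unless one of them has a heavy particle, or more than $N_*$ particles, just after $F_1$. Each copy is separately in equilibrium, and $F_2$ is independent of all that precedes it. By Eqs.~(\ref{F1}) and (\ref{fail}), the probability of this exception, given the pattern, is at most $C_ne^{-2s/3}$. Hence $q_{j+1}\le(1-f)q_j+fC_ne^{-2s/3}$, and
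\[
q_j\le e^{-jf}+C_ne^{-2s/3}.
\]
For $t=kM$ with $k$ large, choose $s=3.6\ln k$. The second term is then $C_nk^{-12/5}$, and $jf\ge k^{1/10}/(C_n\ln k)$. This proves Eq.~(\ref{mix}) and completes the proof of Theorem 2.

To conclude, a closed hard-point engine with level channels is held below a fixed fraction of Carnot efficiency by momentum conservation, whatever its lengths. The same conservation law keeps the particle conductance bounded below when rare heavy particles suppress the heat leak. With a fixed potential step between the channels, the engine then reaches any efficiency below the Carnot value at a power that does not vanish as it grows. The corresponding statement at a fixed mass ratio remains open.

\end{document}
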